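\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proofof}[1]{\begin{proof}[Proof of {#1}]}{\end{proof}}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\uv}{\{u,v\}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\comp}{comp}

\title{An Elementary Proof of the Packing-Covering Theorem\\ for Odd $(u,v)$-trails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ibrahimpur and Swamy proved that, given a graph, two vertices $u,v$ and an integer
$k\geq 0$, one can find in polynomial time either $k$ edge-disjoint $(u,v)$-trails of odd
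length, or at most $2k-1$ edges that meet all such trails. The bound is best possible.
Their proof rests on a min-max theorem and an algorithm for nonzero $A$-paths in
group-labeled graphs.

We give a short proof of the full result, algorithm included, whose only outside tool is
Menger's theorem. It has two steps. An augmenting-trail search, which shrinks nothing,
packs odd closed trails at a given vertex, and when it stops a cover can be read off from
its vertex labels. A single rerouting move, applied repeatedly, then makes the trails run
from $u$ to $v$. The search also gives the exact min-max formula for odd closed trails at
a vertex.
\end{abstract}

\section{Introduction}

By Menger's theorem~\cite{Menger27}, a graph without $k$ edge-disjoint $(u,v)$-paths has
fewer than $k$ edges that meet every $(u,v)$-path. No bound depending only on $k$ holds
for paths of odd length. Churchley, Mohar and Wu~\cite{CMW16} discovered that such a bound
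does hold for odd \emph{trails}, which may revisit vertices but use each edge at most
once. Write $\nu(u,v)$ for the largest number of edge-disjoint odd $(u,v)$-trails, and
$\tau(u,v)$ for the least number of edges that meet all odd $(u,v)$-trails. The bound on
$\tau(u,v)$ in~\cite{CMW16} has leading term $8\nu(u,v)$. Ibrahimpur~\cite{Ibrahimpur16}
lowered the factor to $5$, and Ibrahimpur and Swamy~\cite{IS17} obtained the optimal
inequality $\tau(u,v)\leq 2\nu(u,v)+1$, together with a polynomial-time algorithm.

Much of the difficulty of their proof lies in the results it quotes. It passes to an
auxiliary graph, applies the theorem of Chudnovsky et al.~\cite{CGGGLS06} on nonzero
$A$-paths in group-labeled graphs, and computes the cover from a certificate that is
implicit in the algorithm of Chudnovsky, Cunningham and Geelen~\cite{CCG08}. The
resulting trails are then rerouted by an argument with five cases.

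\paragraph{Our results.}
We prove the theorem of~\cite{IS17} (Theorem~\ref{thm:main}), with the same bound and in
polynomial time, assuming only the algorithmic form of Menger's theorem. The auxiliary
graph and both results on $A$-paths are replaced by the direct argument of
Section~\ref{sec:closed}, and the five cases by the one move of
Section~\ref{sec:reroute}. A few further lines recover the exact formula of~\cite{IS17}
for odd closed trails at a vertex (Theorem~\ref{thm:minmax}).

\paragraph{Our techniques.}
We keep the plan of~\cite{IS17}: first find odd trails with both ends in $\uv$, and then
use $2k$ edge-disjoint $(u,v)$-paths to correct their ends.

For the first step we identify $u$ and $v$ into a vertex $s$. In place of a collection of
odd $(s,s)$-trails we maintain a function $f:E\to\{-1,0,1\}$ that sums to zero around
every vertex except $s$. Its total counts odd trails, much as the value of a flow counts
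paths, and we increase it along alternating trails. Searches of this kind usually shrink
and expand blossoms. We avoid this by using the fact that a trail can cross a bridge only
once.

For the second step we follow one of the paths up to the first edge that it shares with a
trail, cut the trail there, and keep the half that gives odd length. This move appears
in~\cite{IS17} for a path from $u$ that first meets a $(v,v)$-trail, while other cases
there are handled with three paths at a time. We observe that the simple move always
suffices if the path is chosen to avoid certain end edges of the trails. Our potential
function is a variant of theirs, and the final use of untouched paths is also theirs.

\paragraph{Related work.}
The proof in~\cite{IS17} is the only earlier proof of the optimal bound that we know.
McCarty, McFarland and Wollan~\cite{MMW26} recently extended the bound for closed trails
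to group-labeled graphs. They too derive it from a theorem on $A$-paths, that of
Pap~\cite{Pap07}. Geelen et al.~\cite{GGRSV09} used matching theory to pack and cover
vertex-disjoint odd $A$-paths.

Doubling the edges and giving the copies signs that balance at each nonterminal vertex is
a device of Akhmedov and Babenko~\cite{AB23}. They combine it with multiflow theorems to
pack odd trails half-integrally in inner Eulerian graphs. Finding a best such signing is a
degree-constrained subgraph problem, and our search belongs to the alternating-trail
method of Tutte~\cite{Tutte52} and Edmonds~\cite{Edmonds65}. In particular, the
obstruction in Claim~\ref{clm:stem} is of the kind called a Tutte set by Bhattacharya,
Peled and Srinivasan~\cite{BPS05}, who find it by shrinking blossoms. We use none of the
theorems in these papers.

\section{Preliminaries and notation}

Graphs are finite and undirected, and may have loops and parallel edges. A loop, or a pair
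of parallel edges, is a cycle. A \emph{bridge} is an edge on no cycle. In a sum over the
edges at a vertex, loops count twice. For a vertex set $X$, let $E(X)$ consist of the edges
with both ends in $X$, and $\delta(X)$ of those with just one.

A \emph{$(p,q)$-trail} is a walk from $p$ to $q$ whose edges are distinct; it is
\emph{closed} if $p=q$. A trail $T$ is \emph{odd} or \emph{even} according to its number of
edges $|T|$. We write $\overline T$ for its reverse and $+$ for concatenation. An
\emph{odd $(p,q)$-trail cover} is a set of edges that meets every odd $(p,q)$-trail.

We use Menger's theorem in the following form~\cite{Menger27,FF62}: given vertices
$u\neq v$ and an integer $r\geq 0$, one can find in polynomial time either $r$
edge-disjoint $(u,v)$-paths, or fewer than $r$ edges whose deletion separates $u$ from $v$.

\section{Main result and proof overview}

\begin{theorem}[Ibrahimpur and Swamy~\cite{IS17}] \label{thm:main}
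There is a polynomial-time algorithm that, given a graph $G=(V,E)$, vertices $u,v$
(possibly equal) and an integer $k\geq 0$, returns either
\begin{enumerate}[nosep]
\item $k$ edge-disjoint odd $(u,v)$-trails, or
\item an odd $(u,v)$-trail cover with at most $2k-1$ edges.
\end{enumerate}
Consequently, $\tau(u,v)\leq 2\nu(u,v)+1$.
\end{theorem}

As in~\cite{IS17}, we deduce this from two statements. They are proved from scratch in
Sections~\ref{sec:closed} and~\ref{sec:reroute}, respectively.

\begin{theorem} \label{thm:closed}
Given a graph, a vertex $s$ and an integer $k\geq 0$, one can find in polynomial time
either $k$ edge-disjoint odd $(s,s)$-trails, none having $s$ as an internal vertex, or an
odd $(s,s)$-trail cover with at most $2k-2$ edges.
\end{theorem}

\begin{theorem} \label{thm:reroute}
Let $u\neq v$. Given a collection of $k$ edge-disjoint odd trails with both ends in $\uv$,
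and a collection $\Pc$ of $2k$ edge-disjoint $(u,v)$-paths, one can find $k$ edge-disjoint
odd $(u,v)$-trails in polynomial time.
\end{theorem}

\begin{proofof}{Theorem~\ref{thm:main}}
The case $u=v$ is contained in Theorem~\ref{thm:closed}. If $u\neq v$, Menger's theorem
gives either a separating set of at most $2k-1$ edges, which we return, or $2k$
edge-disjoint $(u,v)$-paths. In the latter case, identify $u$ and $v$ into a vertex $s$,
keeping all edges, and apply Theorem~\ref{thm:closed}. Odd $(u,v)$-trails become odd
$(s,s)$-trails, so a cover in the new graph is a cover in $G$. If we get $k$ trails
instead, then they visit $s$ only at their ends. They are therefore odd trails of $G$ with
both ends in $\uv$, and Theorem~\ref{thm:reroute} applies. The inequality follows by taking
$k=\nu(u,v)+1$.
\end{proofof}

\section{Proof of Theorem~\ref{thm:reroute}: correcting the ends with one move}
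\label{sec:reroute}

In this section, a \emph{packing} is a collection $\T$ of $k$ edge-disjoint odd trails with
both ends in $\uv$; trails may be reversed freely. A \emph{turn} of a trail is a pair of
consecutive edges that do not lie on a common path of $\Pc$. (We do not wrap around at the
end of a closed trail.) Let $t(T)$ be the number of turns of $T$, and set
\[
\Phi(\T)=2\sum_{T\in\T}t(T)+\bigl|\{T\in\T: T\text{ is closed}\}\bigr|.
\]

\begin{lemma} \label{lem:move}
From any packing $\T$ one can obtain in polynomial time either a packing with no closed
trail, or a packing with smaller $\Phi$.
\end{lemma}

\begin{proof}
Suppose that $\T$ has $a$ trails closed at $u$ and $b$ trails closed at $v$. By symmetry,
assume $a\leq b$. \emph{Mark} the first and last edges of each of the $k-b$ trails that have
an end at $u$. At most $2k-2b$ edges are marked, so at least $2b\geq a+b$ paths of $\Pc$
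have no marked edge.

If none of these paths shares an edge with a trail of $\T$, assign a different one to each
closed trail. Replace the closed trail by its path if the path is odd, and by the
concatenation of the two if the path is even. This gives a packing with no closed trail.

Otherwise, some $P\in\Pc$ has no marked edge but shares an edge with a trail of $\T$.
Follow $P$ from $u$ to the first such edge $e$, say $e\in T\in\T$. Let $Q$ be the part of
$P$ before $e$, and let $x\neq v$ be the last vertex of $Q$. Reversing $T$ if necessary,
write $T=A+B$, where $B$ starts at $x$ with the edge $e$. Both
\[
Q+B \qquad\text{and}\qquad A+\overline Q
\]
are trails with ends in $\uv$, and they share no edge with the other trails of $\T$. Their
lengths add up to $|T|+2|Q|$, so one of them, say $T'$, is odd. Replace $T$ by $T'$.

We check that $\Phi$ decreases. The trail $A$ has an edge, since otherwise $T$ starts at
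$x$, so $x=u$ and $e$ is marked. The last edge of $A$ is not on $P$, since any edge of $P$
at $x$ other than $e$ belongs to $Q$. Hence
\[
t(T)=t(A)+1+t(B),\qquad t(Q+B)=t(B),\qquad t(A+\overline Q)\leq t(A)+1.
\]
If $t(T')<t(T)$, then $\Phi$ decreases, as we gain at most one closed trail. Otherwise
$t(T')=t(T)$, $T'=A+\overline Q$ and $t(B)=0$. Then all of $B$ lies on $P$, so the last
edge of $T$ is unmarked, which means that $T$ is closed at $v$. Thus $T'$ runs from $v$ to
$u$, and $\Phi$ decreases again.
\end{proof}

Since $\Phi$ is an integer between $0$ and $2|E|$, at most $2|E|+1$ applications of
Lemma~\ref{lem:move} prove Theorem~\ref{thm:reroute}.

\section{Proof of Theorem~\ref{thm:closed}: augmenting along alternating trails}
\label{sec:closed}

Let $G=(V,E)$ be the given graph. Form $D$ by replacing each edge $g\in E$ with two
parallel copies $g',g''$. For a signing $\chi:E(D)\to\{-1,+1\}$, define
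\[
f(g)=\tfrac12\bigl(\chi(g')+\chi(g'')\bigr)\in\{-1,0,1\},\qquad
f(x)=\sum_{g\text{ at }x}f(g),\qquad
\val(\chi)=\sum_{g\in E}f(g).
\]
Call $\chi$ \emph{balanced} if $f(x)=0$ for every vertex $x\neq s$. Giving opposite signs
to the two copies of every edge yields a balanced signing of value $0$.

\begin{lemma} \label{lem:decompose}
From a balanced signing of value $k$ one can obtain in polynomial time $k$ edge-disjoint
odd $(s,s)$-trails in $G$, none having $s$ as an internal vertex.
\end{lemma}

\begin{proof}
At each vertex $x\neq s$, pair the ends of edges with $f=1$ with the ends of edges with
$f=-1$. Following these pairs partitions the edges with $f\neq 0$ into trails along which
$f$ alternates. Those that avoid $s$ alternate cyclically, so $f$ sums to $0$ on them. The
others are $(s,s)$-trails that visit $s$ only at their ends. On each of these $f$ sums to
at most $1$, with equality only if the trail is odd. So at least $k$ of them are odd.
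\end{proof}

Fix a balanced signing $\chi$. A trail in $D$ is \emph{alternating} if it starts at $s$ and
its edges have signs $-1,+1,-1,\dots$ in this order. Its \emph{next sign} is $-1$ if it is
even, and $+1$ if it is odd. Flipping the signs on an odd alternating $(s,s)$-trail keeps
$\chi$ balanced and increases its value by $1$. We look for such a trail as follows.

\paragraph{The search.}
We grow a connected subgraph $H$ of $D$ and maintain labels $\pi:V\to\{-1,0,1\}$. At the
start, $H$ is the single vertex $s$, $\pi(s)=1$, and all other labels are $0$. An edge of
$D$ is \emph{blocked} if its sign equals the current label of one of its ends. As long as
there is an unblocked edge $e=xy\notin E(H)$ with $x\in V(H)$, add it to $H$ and update the
labels:
\begin{itemize}[nosep]
\item if $y$ is a new vertex of $H$, set $\pi(y)=\chi(e)$;
\item otherwise, set $\pi(z)=0$ for every vertex $z$ that now lies on a cycle of $H$.
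\end{itemize}
Thus, at all times, a vertex has label $0$ exactly when it is outside $H$ or on a cycle of
$H$.

\begin{lemma} \label{lem:reach}
Throughout the search one can maintain in polynomial time, for every $x\in V(H)$ and every
sign $\sigma\neq\pi(x)$, an alternating trail in $H$ that ends at $x$ and has next sign
$\sigma$.
\end{lemma}

\begin{proof}
At the start, the trail with no edges serves for $s$. Suppose that $e=xy$ is about to be
added to $H$. As $e$ is unblocked, we hold a trail $W_x$ to $x$ with next sign $\chi(e)$.
If $y$ is new, then $W_x+e$ is the trail required for $y$.

Otherwise we also hold a trail $W_y$ to $y$ with next sign $\chi(e)$. For each vertex $z$
whose label changes to $0$, we need alternating trails of both parities to $z$. If $e$ is a
loop, then $z=x$, and we take $W_x$ and $W_x+e$. If not, $z$ lies on an $(x,y)$-path in
$H$; let $b$ be an edge of this path at $z$. Since $z$ is on no cycle of $H$, the edge $b$
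is a bridge of $H$ that separates $x$ from $y$. By symmetry, assume that $s$ is in the
component of $H-b$ containing $x$. Then $W_x$ stays in this component, while $W_y$ crosses
$b$ exactly once. Split $W_y=A+B$ at the visit to $z$ made during this crossing. No edge of
$B$ is in the component of $s$, so
\[
A\qquad\text{and}\qquad W_x+e+\overline B
\]
are both trails from $s$ to $z$. Both are alternating, because the last edge of $B$, if
any, has sign $-\chi(e)$. Their parities differ, because
$|W_x|\equiv|W_y|=|A|+|B|\pmod 2$.
\end{proof}

If the search ends with $\pi(s)=0$, then Lemma~\ref{lem:reach} supplies an odd alternating
$(s,s)$-trail.

\paragraph{The cover.}
Suppose now that the search ends with $\pi(s)=1$. Then $H$ contains every unblocked edge
that has an end in $H$. Let $S=\{x\in V:\pi(x)\neq 0\}$, so that $s\in S\subseteq V(H)$. For
an edge $e=xy$ of $G$ or $D$, put $\pi(e)=\pi(x)+\pi(y)$. Call $e\in E(D)$ a \emph{stem} if
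$\chi(e)\pi(e)<0$.

\begin{claim} \label{clm:stem}
Every stem joins $S$ to a component of $G-S$, and each component of $G-S$ is incident with
at most one stem.
\end{claim}

\begin{proof}
The inequality $\chi(e)\pi(e)<0$ shows that a stem $e$ is unblocked and has an end in $S$.
Hence $e$ is in $H$ and on no cycle of $H$. It was therefore added together with a new
vertex $y$, and it separates $y$ from $s$ in $H$. The label of $y$ was then $\chi(e)$. Since
$e$ is now unblocked, this label has become $0$. So $y$ lies in a component $C$ of $G-S$.

The edges of $D$ inside $C$ are unblocked and $y\in V(H)$, so they all belong to $H$. Thus
$e$ separates all of $C$ from $s$ in $H$. Fix a shortest path in $H$ from $s$ to $C$. It
must use $e$, and only its last edge has an end in $C$. So every stem incident with $C$ is
the last edge of this path.
\end{proof}

\begin{lemma} \label{lem:cover}
The set $Z=\{g\in E: f(g)\pi(g)\neq 0\}$ is an odd $(s,s)$-trail cover, and
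$|Z|\leq 2\val(\chi)$.
\end{lemma}

\begin{proof}
Since $\chi$ is balanced and $\pi(s)=1$,
\begin{equation} \label{eq:count}
\sum_{g\in E}f(g)\pi(g)=\sum_{x\in V}\pi(x)f(x)=f(s)=\sum_{x\in V}f(x)=2\val(\chi).
\end{equation}
If $f(g)\pi(g)<0$, then both copies of $g$ are stems, contrary to Claim~\ref{clm:stem}. So
the terms on the left are nonnegative integers, and $|Z|\leq 2\val(\chi)$.

Let $T$ be an $(s,s)$-trail in $G-Z$. An edge $g$ of $T$ with $\pi(g)\neq 0$ has $f(g)=0$,
so its copies have opposite signs and one of them is a stem. If $T$ visited a component of
$G-S$, it would enter and leave by two distinct edges with $\pi(g)\neq0$, giving two stems
incident with that component. Hence $T$ stays in $S$. No stem has both ends in $S$, so
$\pi(g)=0$ for every edge $g$ of $T$. The labels therefore alternate between $1$ and $-1$
along $T$, and $T$ is even.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:closed}}
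Start with a balanced signing of value $0$. While the value is less than $k$, run the
search. If it ends with $\pi(s)=0$, flip the signs on the odd alternating $(s,s)$-trail
from Lemma~\ref{lem:reach}. If it ends with $\pi(s)=1$, return the cover from
Lemma~\ref{lem:cover}, which has at most $2k-2$ edges. If the value reaches $k$, return the
trails from Lemma~\ref{lem:decompose}. The value never exceeds $|E|$, and each search adds
at most $2|E|$ edges and stores at most two trails per vertex, so the running time is
polynomial.
\end{proofof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The min-max formula for odd $(s,s)$-trails}

Reading \eqref{eq:count} more closely gives the exact value of $\nu(s,s)$. Let $\comp(G-S)$
denote the collection of vertex sets of the components of $G-S$.

\begin{theorem}[Ibrahimpur and Swamy~\cite{IS17}] \label{thm:minmax}
As $(S,F)$ ranges over the bipartite subgraphs of $G$ that contain $s$,
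\[
\nu(s,s)=\min_{(S,F)}\Biggl(|E(S)\setminus F|+
\sum_{C\in\comp(G-S)}\floor{\frac{|\delta(C)|}{2}}\Biggr).
\]
\end{theorem}

\begin{proof}
An odd $(s,s)$-trail uses an edge of $E(S)\setminus F$ or two edges of some $\delta(C)$, so
$\nu(s,s)$ is at most the minimum. For the converse, keep augmenting until a search ends
with $\pi(s)=1$. Take $S$ as in Section~\ref{sec:closed}, and let $F$ consist of the edges
joining a vertex of label $1$ to one of label $-1$.

An edge $g\in E(S)\setminus F$ has $\pi(g)=\pm2$, and neither of its copies is a stem, so it
contributes $2$ to the left side of \eqref{eq:count}. An edge $g\in\delta(C)$ contributes
$|f(g)|$. By Claim~\ref{clm:stem}, at most one edge of $\delta(C)$ has $f(g)=0$. Summing
$f(x)=0$ over $x\in C$ shows that an even number have $f(g)\neq 0$. So $\delta(C)$
contributes exactly $2\floor{|\delta(C)|/2}$. All other edges have $\pi(g)=0$. The
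expression for $(S,F)$ thus equals $\val(\chi)$, which is at most $\nu(s,s)$ by
Lemma~\ref{lem:decompose}.
\end{proof}

\section{Extension to signed graphs}

Ibrahimpur and Swamy also prove Theorem~\ref{thm:main} when a set $\Sigma\subseteq E$ is
given and a trail counts as odd if it has an odd number of edges in $\Sigma$. This version
follows by subdividing each edge outside $\Sigma$ once. A $(u,v)$-trail uses both halves of
a subdivided edge or neither, so packings and covers transfer back to $G$.

\begin{thebibliography}{99}

\bibitem{AB23}
M.~Akhmedov and M.~Babenko.
Packing odd walks and trails in multiterminal networks.
In \emph{Proceedings of STACS}, 2023. arXiv:2303.00827.

\bibitem{BPS05}
A.~Bhattacharya, U.~N. Peled, and M.~K. Srinivasan.
Alternating reachability.
arXiv:math/0511675, 2005.

\bibitem{CCG08}
M.~Chudnovsky, W.~H. Cunningham, and J.~Geelen.
An algorithm for packing non-zero $A$-paths in group-labelled graphs.
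\emph{Combinatorica}, 28:145--161, 2008.

\bibitem{CGGGLS06}
M.~Chudnovsky, J.~Geelen, B.~Gerards, L.~Goddyn, M.~Lohman, and P.~Seymour.
Packing non-zero $A$-paths in group-labelled graphs.
\emph{Combinatorica}, 26:521--532, 2006.

\bibitem{CMW16}
R.~Churchley, B.~Mohar, and H.~Wu.
Weak duality for packing edge-disjoint odd $(u,v)$-trails.
In \emph{Proceedings of SODA}, 2016.

\bibitem{Edmonds65}
J.~Edmonds.
Paths, trees, and flowers.
\emph{Canadian Journal of Mathematics}, 17:449--467, 1965.

\bibitem{FF62}
L.~R. Ford and D.~R. Fulkerson.
\emph{Flows in Networks}.
Princeton University Press, 1962.

\bibitem{GGRSV09}
J.~Geelen, B.~Gerards, B.~Reed, P.~Seymour, and A.~Vetta.
On the odd-minor variant of Hadwiger's conjecture.
\emph{Journal of Combinatorial Theory, Series B}, 99:20--29, 2009.

\bibitem{Ibrahimpur16}
S.~Ibrahimpur.
\emph{Packing and Covering Odd $(u,v)$-trails in a Graph}.
Master's thesis, University of Waterloo, 2016.

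\bibitem{IS17}
S.~Ibrahimpur and C.~Swamy.
Min-max theorems for packing and covering odd $(u,v)$-trails.
In \emph{Proceedings of IPCO}, 2017. Full version: arXiv:1708.06857.

\bibitem{MMW26}
R.~McCarty, C.~McFarland, and P.~Wollan.
The structure of group-labeled graphs forbidding an immersion.
arXiv:2603.08820, 2026.

\bibitem{Menger27}
K.~Menger.
Zur allgemeinen Kurventheorie.
\emph{Fundamenta Mathematicae}, 10:96--115, 1927.

\bibitem{Pap07}
G.~Pap.
Packing non-returning $A$-paths.
\emph{Combinatorica}, 27:247--251, 2007.

\bibitem{Tutte52}
W.~T. Tutte.
The factors of graphs.
\emph{Canadian Journal of Mathematics}, 4:314--328, 1952.

\end{thebibliography}

\end{document}
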